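\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RSL}{R^{\mathrm{SL}}}

\title{Multi-Level, Multi-Access Coded Caching\\ Within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a heterogeneous wireless network, users combine a base-station broadcast with the caches of several nearby access points. Hachem, Karamchandani and Diggavi modeled such a network with $L$ popularity levels and access degrees up to $D$. They determined its optimal broadcast rate within a factor $37(D+1)^3L^3$, and later within $O(D)$. We reduce the factor to $2$ for all $L$ and $D$, and we remove their assumption that the levels are well separated in popularity. If their other assumption, that files outnumber users, is also removed, the factor is at most $17/8$. The comparison is with all schemes, including those with coded placement. For a single level we obtain sharper results at both ends of the memory range. When users with a large access degree can read almost the whole library, we find the optimal rate up to a factor $1+o(1)$. When they can read a small part of it and the multicast gain is large, we find it up to a factor $3/2+o(1)$.
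\end{abstract}

\section{Introduction}

Wireless networks increasingly pair a wide-area base station (BS) with many short-range access points (APs). If the APs store content before it is requested, one coded BS transmission can serve many users at once \cite{MN}. Two features of these networks complicate the design: files differ in popularity, and a user is often within range of several APs.

Hachem, Karamchandani and Diggavi \cite{HKD14} captured both features in one model, with $L$ popularity levels and users who read up to $D$ consecutive caches. Their main theorem places their scheme, ML-PAMA, within a factor $37(D+1)^3L^3$ of the optimal rate. They later improved the factor to $O(D)$ \cite{HKD17}. For one level, a factor of $2$ was recently obtained relative to schemes with \emph{uncoded} placement \cite{WWCC}. To our knowledge, no factor independent of $D$ was known relative to all schemes, even for one level.

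The main contribution of this paper is a factor of $2$ for the full model, relative to all schemes. The proof has three components. {\sf(1)} \emph{Lifted placement}: a linear code turns a single-access scheme into a multi-access scheme for longer files, with the same broadcast. {\sf(2)} \emph{Additive lower bounds}: each user in the converse is given a separate pool of files, so that the contributions of the levels add up without loss. {\sf(3)} \emph{A price for memory}: the two bounds are compared at a fixed slope, which reduces the gap analysis to one level.

A better converse alone would not have sufficed. We show that the schemes of \cite{HKD14} and \cite{WWCC} can both exceed the optimal rate by a factor proportional to $D$.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the results. Section~\ref{sec:prelim} recalls the known codes from which Section~\ref{sec:scheme} builds the scheme. Section~\ref{sec:converse} presents the lower bounds. Sections~\ref{sec:discussion} and~\ref{sec:related} discuss the results and the literature. The longer proofs are in the appendices.

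\section{Problem setup and notation}\label{sec:model}

We use the model of \cite{HKD14}. A server holds independent, uniformly distributed files of $F$ bits, of which $N_i\ge1$ belong to level $i\in\{1,\dots,L\}$. There are $K$ caches of $MF$ bits each, indexed modulo $K$. At every position $k$ there are $U_i\ge1$ users of level $i$. Each of them requests one level-$i$ file and reads the caches $k,\dots,k+d_i-1$. Here $1\le d_i\le K$, and $D=\max_i d_i$.

The cache contents $Z_1,\dots,Z_K$ are arbitrary functions of the files, chosen before the requests are known. After seeing the requests, the BS broadcasts a function $X$ of the files, of $RF$ bits. The pair $(M,R)$ is \emph{achievable} if, for every request vector, all users can decode with error probability tending to zero as $F\to\infty$. We ignore $o(F)$ terms in the sizes. The optimal rate $R^*(M)$ is the infimum of the achievable $R$.

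We write $Z_{[k]}=(Z_1,\dots,Z_k)$, and similarly for other sequences, and $x^+=\max\{x,0\}$. When a single level is under discussion, we drop its index and put $h=K-d$.

\subsection{Regularity conditions}

Two conditions are assumed in \cite{HKD14,HKD17}. The first is
\begin{equation}\label{eq:reg}
N_i\ge KU_i\qquad\text{for all } i.
\end{equation}
The second is that the popularities $U_i/N_i$ of any two levels differ by a large factor, which grows with $D$. We never assume the second condition, and we assume \eqref{eq:reg} only where it is stated.

\section{Main theoretical results}\label{sec:results}

\subsection{Caching-and-delivery scheme}

For a level with parameters $(N,U,d)$, consider the memory-rate pairs
\begin{align}
&(0,N)\quad\text{and}\quad\Big(\frac{Nt}{K},\ U\frac{K-t}{t+1}\Big), && t=0,\dots,K,\label{eq:p1}\\
&\Big(\frac{N}{d+g},\ U\frac{g(g+1)}{d+g}\Big), && g=0,\dots,K-d.\label{eq:p2}
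\end{align}
Let $\RSL$ be the largest convex nonincreasing function on $[0,\infty)$ whose graph lies on or below these points.

\begin{theorem}\label{thm:ach}
For all $K$, $L$, $\{N_i,U_i,d_i\}$ and $M\ge0$, the following rate is achievable:
\[
R(M)=\min\Big\{\sum_{i=1}^L \RSL_i(M_i)\ :\ M_i\ge0,\ \sum_{i=1}^L M_i\le M\Big\}.
\]
\end{theorem}

The pairs \eqref{eq:p1} are classical. The new part is that the pairs \eqref{eq:p2} are achievable for every $K$, with no divisibility condition.

\subsection{Order-optimality of the scheme}

\begin{theorem}\label{thm:gap}
For all $K$, $L$, $\{N_i,U_i,d_i\}$ satisfying \eqref{eq:reg}, and all $M\ge0$,
\[
R^*(M)\le R(M)\le 2R^*(M).
\]
Without \eqref{eq:reg}, the same holds with $17/8$ in place of $2$.
\end{theorem}

For comparison, the best factors we know of in the basic case $L=D=U=1$ are $2$ for $N\ge K(K+1)/2$ and $2.00884$ in general \cite{YMA}.

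\subsection{Below the factor of two}

For a single level, the factor can be lowered at both ends of the memory range.

\begin{theorem}\label{thm:sharp}
Let $L=1$.

(a) If $N\ge KU$ and $g$ is an integer with $1\le g\le\min\{d,K-d\}$, then
\[
\frac{Ug(g+1)}{2(d+g)}\ \le\ R^*\Big(\frac{N}{d+g}\Big)\ \le\ \Big(1+\frac{20g}{d}\Big)\frac{Ug(g+1)}{2(d+g)}.
\]

(b) Along any sequence of systems with $dM/N\to0$, $KM/N\to\infty$ and $M/U\to\infty$,
\[
\Big(\frac23-o(1)\Big)\frac{UN}{M}\ \le\ R^*(M)\ \le\ R(M)\ \le\ \frac{UN}{M}.
\]
\end{theorem}

Part (a) determines the optimal rate asymptotically when $g=o(d)$, uniformly in $K$. Part (b) is an improvement already for $d=U=1$, where both converses of \cite{YMA} give $1/2$ in place of $2/3$. Both parts are proved in Appendix~\ref{app:sharp}.

\section{Preliminaries}\label{sec:prelim}

Maddah-Ali and Niesen \cite{MN} achieve $(Nt/K,(K-t)/(t+1))$ for $t=0,\dots,K$ when $d=U=1$. If each user reads only one cache and the users are served in $U$ rounds, this gives the second family in \eqref{eq:p1}. Broadcasting the whole library gives $(0,N)$. Spreading every file over the caches with a $[K,d]$ MDS code gives $(N/d,0)$ \cite{HKD17}.

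We need two further codes, both of the following form. In a \emph{single-access code}, a file is a vector in $\F^P$, where $P$ is a finite set of \emph{packets} and $\F$ is any sufficiently large finite field of characteristic two. User $k$ \emph{misses} a set $P_k\subseteq P$ and knows all other packets of all files. For any requests, a broadcast of $b$ field symbols lets every user decode. We write $W^k$ for the file requested by user $k$.

\begin{example}[Product code, after \cite{YCTC}]\label{ex:product}
The users are the pairs $(i,j)$ with $1\le i\le m$ and $j\in\Z_q$. The packets are the vectors $a\in\Z_q^m$, and user $(i,j)$ knows $a$ if and only if $a_i=j$. For every $a$ and every nonzero $r\in\Z_q$, the server sends
\[
\sum_{i=1}^m W^{(i,a_i)}_{a+re_i},
\]
where $e_i$ is the $i$th unit vector. If $a_i=j$, user $(i,j)$ knows every term but the $i$th, and in this way obtains all its missing packets. Thus $b=(q-1)q^m$. If some users are absent, their terms are omitted.
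\end{example}

\begin{lemma}[Cyclic code; case $t=1$ of {\cite[Theorem~1]{WWCC}}]\label{lem:cyclic}
Let $1\le j<q$. Index both users and packets by $\Z_q$, and let user $k$ miss the packets $k,\dots,k+j-1$. Then $b=\binom{j+1}{2}$ symbols suffice.
\end{lemma}

Appendix~\ref{app:ach} includes a short proof.

\section{Caching-and-delivery strategy}\label{sec:scheme}

\subsection{Single-level with multi-user and multi-access}

Call $(\gamma,\beta)$ \emph{feasible} if the pair $\big(N/(d+\gamma),\,U\beta/(d+\gamma)\big)$ is achievable. In these units, a cache holds one symbol per file, a file has $d+\gamma$ symbols, and each round of the broadcast has $\beta$ symbols.

The feasible pairs form a convex set. To combine two of them with weights $\theta$ and $1-\theta$, split every file in the ratio $\theta(d+\gamma_1):(1-\theta)(d+\gamma_2)$. The pairs
\begin{equation}\label{eq:ends}
(0,0)\qquad\text{and}\qquad\big(h,\ h(h+1)/2\big)
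\end{equation}
are feasible. The first comes from the MDS code. For $h\ge1$, the second comes from Lemma~\ref{lem:cyclic} with $q=K$ and $j=h$, with cache $k$ storing packet $k+h$.

To obtain further pairs, we describe a single-access code with users $\Z_K$ by the intervals of users who miss each packet.

\begin{definition}[Runs]
A \emph{run} has a label in $P$, a start $a\in\Z_K$ and a length $l\ge0$. It \emph{covers} the users $a,\dots,a+l-1$. It \emph{meets} an interval $[k,k']$ of users if it covers $k$ or starts at one of $k+1,\dots,k'$. A family $\mathcal J$ of runs is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] the runs covering user $k$ have distinct labels, and these labels form $P_k$;
\item[(A2)] every run has length at most $K-d$;
\item[(A3)] every interval of $d+1$ users is met by a run with each label.
\end{enumerate}
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
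Let $d<K$. Suppose that a single-access code with $b$ broadcast symbols has an admissible family $\mathcal J$ of runs with mean length $\gamma$. Then $(\gamma,\,Kb/|\mathcal J|)$ is feasible.
\end{lemma}

The proof is in Appendix~\ref{app:ach}. The idea is to append extra symbols to each file and to mix them with the packets in the caches. A user's $d$ caches reveal its side information in the single-access code. Once it has decoded the packets of its file, the same caches reveal the extra symbols, which therefore cost no transmission.

We now derive \eqref{eq:p2}, which says that $(g,g(g+1))$ is feasible for $g=0,\dots,h$. The case $g=0$ is in \eqref{eq:ends}.

Suppose that $1\le g\le h/3$, and put $q=g+1$. Divide the users into $m=\lceil K/q\rceil$ blocks of $q$ consecutive users, the last block possibly shorter. Use Example~\ref{ex:product}, with $i$ indexing the blocks. For each packet and each user $k$ who knows it, form a run with that label which starts at $k+1$ and stops just before the next user who knows the packet. This run may have length zero.

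Condition (A1) is clear. Condition (A3) holds because the first user of an interval either misses a given packet, and is covered by one of its runs, or knows it, and is followed by the start of one. Every full block contains a user who knows the packet. A run therefore covers at most the end of one full block, the short block, and the beginning of the next full block. Its length is at most $3g\le h$, which is (A2). There are $Kq^{m-1}$ runs, of total length $Kgq^{m-1}$, and $b=gq^m$. Lemma~\ref{lem:lift} gives the pair $(g,g(g+1))$.

For the remaining $g$, put $g_0=\lfloor h/3\rfloor$ and join $(g_0,g_0(g_0+1))$ to $(h,h(h+1)/2)$. This segment has slope at most $2(g_0+1)$, because
\[
(g_0+1)(2h-g_0)\ \ge\ \frac{h+1}{3}\cdot\frac{5h}{3}\ \ge\ \frac{h(h+1)}{2}.
\]
At an integer $g\in(g_0,h]$, its height is thus at most $g_0(g_0+1)+2(g_0+1)(g-g_0)\le g(g+1)$. This proves that all the pairs \eqref{eq:p2} are achievable.

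\subsection{Memory-sharing}

By splitting files, each level achieves its curve $\RSL_i$. As in \cite{HKD14}, we reserve $M_i$ units of every cache for level $i$ and serve the levels separately. The rates add, which proves Theorem~\ref{thm:ach}.

\section{Information-theoretic impossibility results}\label{sec:converse}

For a level with parameters $(N,U,d)$, define
\[
\kappa(x)=\min\{d+\lfloor x\rfloor,\,K\},\qquad 0\le x\le K.
\]
The users at position $j\in\{1,\dots,K\}$ read only caches among the first $\kappa(j-1)$. For $\lambda>0$, let $\sigma(\lambda)$ be the largest $s\in[0,K]$ such that
\begin{equation}\label{eq:sigma}
\int_0^s\max\{\lambda,\kappa(x)\}\,dx\ \le\ \lambda N/U.
\end{equation}

\begin{lemma}[Additive bounds]\label{lem:conv}
For all system parameters and all $\lambda>0$,
\[
R^*(M)+\lambda M\ \ge\ \sum_{i=1}^L U_i\,\sigma_i(\lambda).
\]
\end{lemma}

In words, a user who needs the first $k$ caches contributes one unit to the right-hand side, and uses up $\max\{1,k/\lambda\}$ files of its own level. Nothing is lost on account of $D$ or $L$.

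The lemma is proved in Appendix~\ref{app:conv}. Appendix~\ref{app:gap} compares it with Theorem~\ref{thm:ach}, one level at a time, and obtains Theorem~\ref{thm:gap}.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier schemes}

Take $L=U=1$, $d\ge2$, $N\ge K>d$ and $M=N/(d+1)$. Theorem~\ref{thm:ach} achieves the rate $2/(d+1)$.

For $K=2d$, ML-PAMA has rate $1-(d+1)^{-2}$ \cite[Lemma~2]{HKD14}, which is more than $d/2$ times larger. The $O(D)$ gap anticipated in \cite{HKD14} is therefore the best possible order for that scheme.

For $K=2d-1$, the scheme of \cite{WWCC} has corner points only at $M=0$ and $M=N/K$. Combined with the MDS point, it has rate $d/(2(d+1))$, which is $d/4$ times larger than ours.

\subsection{What remains open}

We do not determine $R^*$ exactly; that would include the open problem of \cite{MN}. We also do not know whether the factor $2$ holds without \eqref{eq:reg}, or whether some factor below $2$ holds throughout the model. Finally, our codes may need files whose length is exponential in $K$, and we have not tried to reduce it.

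\section{Related work}\label{sec:related}

Coded caching was introduced in \cite{MN}. The model studied here, memory-sharing among its levels, and the use of the sliding-window entropy inequality \cite{JML} in its converse are due to \cite{HKD14,HKD17}.

Most later work on cyclic multi-access treats $L=U=1$. Reddy and Karamchandani \cite{RK} obtained a factor of $2$ relative to uncoded placement for $d\ge K/2$. The closest work is that of Wan, Wei, Cheng and Caire \cite{WWCC}. They achieve the rate $(K-td)(K-td+t)/(K(t+1))$ at $M=Nt/K$, for integers $t\le K/d$, and prove a factor of $2$ relative to uncoded placement for all $d$. When $d+g$ divides $K$, their rate is that of \eqref{eq:p2} multiplied by $t/(t+1)$, and so is better than ours. Our construction supplies the points between theirs, which matter as $M$ approaches $N/d$. For coded placement, \cite{NR} gives lower bounds, and \cite{VRJ} gives the exact rate for large caches when $d=K-2$.

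Transformations from single-access to multi-access schemes appear in \cite{CWLZC}, with uncoded placement, and in \cite{FLLK}, which re-encodes runs of cached symbols so as to preserve secrecy. Lemma~\ref{lem:lift} shares with them the idea of reusing a single-access delivery. It differs in using a generic code to fill all the spare dimensions of a user's caches with additional file symbols. The code behind Theorem~\ref{thm:sharp}(a) is in the spirit of the Cartesian products of \cite{WCWC}.

On the converse side, Lemma~\ref{lem:conv} extends the bound of Yu, Maddah-Ali and Avestimehr \cite[Theorem~2]{YMA} to many levels and overlapping caches. The successive decoding step \eqref{eq:cR} is used there and in \cite{WBW}. The shifted requests in the proof of Theorem~\ref{thm:sharp}(b) are adapted from the second converse of \cite{YMA} (their Theorem~4). The constant $2/3$ comes from applying that argument conditionally on the caches used in their first converse, and combining the two through a product.

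\appendices

\section{Proof of order-optimality (Theorem~\ref{thm:gap})}\label{app:gap}

\subsection{Preliminary results}

Let $c=2$ if \eqref{eq:reg} holds, and $c=17/8$ otherwise. We will show that for every level and every $\lambda>0$ there is an $M'\ge0$ with
\begin{equation}\label{eq:goal}
\RSL(M')/c+\lambda M'\ \le\ U\sigma(\lambda).
\end{equation}

This implies the theorem. The function $R$ is convex, piecewise linear, nonincreasing and eventually zero. Fix $M$ with $R(M)>0$, and let $-c\lambda<0$ be the right derivative of $R$ at $M$. Then $M$ minimizes $x\mapsto R(x)/c+\lambda x$. Let $M_i'$ satisfy \eqref{eq:goal} for level $i$. Comparing $M$ with $\sum_iM_i'$ and using Lemma~\ref{lem:conv}, we get
\[
\frac{R(M)}{c}+\lambda M\ \le\ \sum_i\Big(\frac{\RSL_i(M_i')}{c}+\lambda M_i'\Big)\ \le\ \sum_iU_i\sigma_i(\lambda)\ \le\ R^*(M)+\lambda M.
\]

From now on, fix a level and $\lambda$. Put $\nu=N/U$, $s=\sigma(\lambda)$ and $\Gamma(y)=\int_0^y\kappa(x)\,dx$.

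\begin{lemma}\label{lem:point}
If $y=cs/2$ satisfies $y\le K$ and $\Gamma(y)\ge c\lambda\nu/2$, then \eqref{eq:goal} holds for some $M'$.
\end{lemma}

\begin{proof}
Write $\kappa(y)=d+g$, so that $0\le g\le h$. Then
\[
(d+g)y-\Gamma(y)=\int_0^y\big(\kappa(y)-\kappa(x)\big)dx=g(g+1)/2.
\]
At $M'=N/(d+g)$, the pair \eqref{eq:p2} gives
\[
\frac{\RSL(M')}{c}+\lambda M'\ \le\ \frac{2U}{c}\cdot\frac{g(g+1)/2+\Gamma(y)}{d+g}\ =\ \frac{2Uy}{c}\ =\ Us.\qedhere
\]
\end{proof}

We will also use the bounds
\begin{equation}\label{eq:floor}
\frac{y(y-1)}2\ \le\ \int_0^y\lfloor x\rfloor\,dx\ \le\ \frac{y(y-1)}2+\frac18\qquad(y\ge0).
\end{equation}
Indeed, the integral exceeds the left side by $f(1-f)/2$, where $f$ is the fractional part of $y$.

\subsection{Gap analysis}

If $cs\ge\min\{K,\nu\}$, then $M'=0$ satisfies \eqref{eq:goal}, by \eqref{eq:p1}. So assume that $cs<\min\{K,\nu\}$. In particular $s<K$, and \eqref{eq:sigma} holds with equality:
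\begin{equation}\label{eq:tight}
\lambda\nu=\int_0^s\max\{\lambda,\kappa(x)\}\,dx.
\end{equation}

\subsubsection{Regime 1: $\lambda\le d$}
Here $\lambda\nu=\Gamma(s)$. Since $\kappa$ is nondecreasing, $\Gamma(cs/2)\ge c\,\Gamma(s)/2$, and Lemma~\ref{lem:point} applies.

\subsubsection{Regime 2: $\lambda>d$}
If $s\le1$, then \eqref{eq:tight} gives $\nu=s$, which we have excluded. So $s>1$. Moreover, $\max\{\lambda,\kappa(x)\}\le\lambda+x$, and hence
\begin{equation}\label{eq:rough}
\lambda(\nu-s)\le s^2/2.
\end{equation}

\paragraph{Case A: $c=2$ and $\nu\ge K$}
By \eqref{eq:rough}, $\lambda\nu(1-s/K)\le s^2/2$. Put $r=K/s\in(2,K)$ and $t=\lfloor r\rfloor-1$. At $M'=Nt/K$, the pair \eqref{eq:p1} gives
\[
\frac1U\Big(\frac{\RSL(M')}{2}+\lambda M'\Big)\ \le\ \frac{K}{2(t+1)}+\frac{\lambda\nu t}{K}\ \le\ \frac s2\Big(\frac{r}{t+1}+\frac{t}{r-1}\Big).
\]
The last bracket is convex in $t$, and equals $2$ at $t=r-2$ and at $t=r-1$. Our $t$ lies between these values, so \eqref{eq:goal} holds.

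\paragraph{Case B: $c=17/8$}
Now $\nu-s>9s/8$, so \eqref{eq:rough} gives $d<\lambda<4s/9$. Put $y=17s/16$. Then $d+y<2s<K$, and so $\kappa(x)=d+\lfloor x\rfloor$ on $[0,y]$.

Let $\alpha=\lambda-d+\frac12$, so that $\frac12<\alpha\le\lambda-\frac12$. By \eqref{eq:tight}, $\lambda\nu=\Gamma(s)+\Delta$, where $\Delta=\int_0^s(\lambda-\kappa(x))^+dx$. This integrand is positive exactly on an initial interval, say of length $w$. By \eqref{eq:floor},
\[
\Delta\le\alpha w-w^2/2\le\alpha^2/2.
\]
Using \eqref{eq:floor} again,
\[
\frac{9s}{8}\Big(\alpha+\frac12\Big)\ <\ \lambda(\nu-s)\ =\ \Gamma(s)+\Delta-\lambda s\ \le\ \frac{(s-\alpha)^2}{2}+\frac18.
\]
This rearranges to $(s-4\alpha)(s-\alpha/4)>\frac98s-\frac14$, and the right side exceeds $\frac78s$. Since $0<s-\alpha/4<s$, we obtain $s>4\alpha+\frac78$. With $\alpha>\frac12$, this gives $s^2>16\alpha^2+4$. A last use of \eqref{eq:floor} yields
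\[
\Gamma(y)-\frac{17}{16}\Gamma(s)\ \ge\ \frac{17}{16}\Big(\frac{s^2}{32}-\frac18\Big)\ \ge\ \frac{17}{16}\cdot\frac{\alpha^2}{2}\ \ge\ \frac{17}{16}\Delta.
\]
Thus $\Gamma(y)\ge c\lambda\nu/2$, and Lemma~\ref{lem:point} applies.\qed

\section{Proof of the lower bounds (Lemma~\ref{lem:conv})}\label{app:conv}

\subsection{Conventions and two inequalities}

Fix an achievable pair $(M,R)$. Split each file into equal parts, and use on the different parts all versions of the scheme obtained by rotating the caches and permuting the files within levels. The joint entropies of caches and files are then invariant under these operations.

We divide entropies by the file size and pass to their limits along a subsequence. By Fano's inequality, a decodable file then has conditional entropy zero.

For every set $S$ of files, the following hold.
\begin{enumerate}
\item[(E1)] $H(Z_{[k]}\mid S)/k$ is nonincreasing in $k\le K$. This is the sliding-window inequality. It follows from $H(Z_{k+1}\mid Z_{[k]},S)\le H(Z_k\mid Z_{[k-1]},S)$, which holds by rotation invariance.
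\item[(E2)] If $S\subseteq S'$ and $W\notin S'$ is a file, then $I(W;Z_{[k]}\mid S)\le I(W;Z_{[k]}\mid S')$. This holds because the files are independent.
\end{enumerate}

\subsection{Pools of files}

Number the users of level $i$ as $u=1,\dots,KU_i$, in order of position. User $u$ reads only caches among the first $k_u=\kappa_i((u-1)/U_i)$. Put
\[
x_u=\min\big\{1,(U_i\sigma_i(\lambda)-u+1)^+\big\},\qquad b_u=x_u\max\{1,k_u/\lambda\}.
\]
Within the level, $\sum_ux_u=U_i\sigma_i(\lambda)$, and $\sum_ub_u\le N_i$ by \eqref{eq:sigma}. From now on we consider only users with $x_u>0$.

Choose $\theta_i$ uniformly in $[0,1)$, independently for each level, and set
\[
B_u=\lfloor\theta_i+b_1+\dots+b_u\rfloor-\lfloor\theta_i+b_1+\dots+b_{u-1}\rfloor.
\]
Then $B_u\in\{\lfloor b_u\rfloor,\lceil b_u\rceil\}$, $\E B_u=b_u$ and $\sum_uB_u\le N_i$. We can therefore give the users disjoint pools $Q_u$, where $Q_u$ consists of $B_u$ files of the user's level.

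Call $u$ \emph{active} if $B_u\ge1$. This has probability $\min\{1,b_u\}\ge x_u$. Let each active user request a file $W_u\in Q_u$, let all other requests be arbitrary, and let $X$ be the resulting broadcast. All entropies below are computed for fixed values of the $\theta_i$.

Merge the users of all levels into one list with $k_u$ nondecreasing, keeping the order within each level. Let $V_u$ be the set of files requested by the active users before $u$, and let $Q_{<u}\supseteq V_u$ be the union of the earlier pools. Define
\[
a_u=I(W;Z_{[k_u]}\mid V_u)\in[0,1],
\]
where $W\notin V_u$ is a file of the level $i$ of $u$. Such a file exists because $u-1<U_i\sigma_i(\lambda)\le N_i$.

By symmetry, $a_u$ depends only on the number of active users of each level before $u$. Every earlier user $v$ of level $i$ has $x_v=1$ and is always active. So $a_u$ does not depend on $\theta_i$, and it is independent of $B_u$.

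\subsection{Bounding the rate and the memory}

An active user decodes $W_u$ from $X$ and $Z_{[k_u]}$. Hence
\[
H(X\mid Z_{[k_u]},V_u)=1-a_u+H(X\mid Z_{[k_u]},V_u,W_u).
\]
The last term is at least the left side for the next active user. Summing along the list gives
\begin{equation}\label{eq:cR}
R\ \ge\sum_{u\text{ active}}(1-a_u).
\end{equation}

By the chain rule and (E2), $I(Q_u;Z_{[k_u]}\mid Q_{<u})\ge B_ua_u$. That is,
\[
\frac{H(Z_{[k_u]}\mid Q_{<u})}{k_u}\ \ge\ \frac{B_ua_u}{k_u}+\frac{H(Z_{[k_u]}\mid Q_{<u},Q_u)}{k_u}.
\]
By (E1), the last term is at least the left side for the next user. The left side for the first user is at most $M$. Therefore
\begin{equation}\label{eq:cM}
M\ \ge\ \sum_u B_ua_u/k_u.
\end{equation}

Take expectations in \eqref{eq:cR} and \eqref{eq:cM}. Since $a_u$ and $B_u$ are independent and $\lambda b_u/k_u\ge x_u$, we get
\[
R+\lambda M\ \ge\ \sum_u\big[x_u(1-\E a_u)+x_u\E a_u\big]\ =\ \sum_iU_i\sigma_i(\lambda).
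\]
This proves the lemma.\qed

\section{Proof of the coding lemmas (Lemmas~\ref{lem:cyclic} and~\ref{lem:lift})}\label{app:ach}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
Choose Vandermonde vectors $v_a\in\F^{j+1}$ for $a\in\Z_q$, so that any $j+1$ of them are independent. For each user $k$, choose $\eta_k\ne0$ orthogonal to $v_k,\dots,v_{k+j-1}$. Then $\eta_k^Tv_{k+j}\ne0$, while $\eta_{k'}^Tv_{k+j}=0$ for $k<k'\le k+j$. By this triangular structure, any $j$ consecutive vectors $\eta_k$ are independent.

Packet $a$ is missed by $j$ consecutive users. So there is a vector $y_a\in\F^{j+1}$, given by a fixed linear function of the $a$th packets of the requested files, such that $y_a^T\eta_k=W^k_a$ for each of these users $k$. The server sends the matrix
\[
\sum_a\big(v_ay_a^T-y_av_a^T\big),
\]
which is determined by its $\binom{j+1}{2}$ entries above the diagonal. User $k$ removes the terms for the packets it knows, and multiplies on the right by $\eta_k$. The result is $\sum_{a=k}^{k+j-1}W^k_av_a$, which determines the missing packets.
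\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
It suffices to treat $U=1$, since the users can be served in $U$ rounds. Put $z=|\mathcal J|$. Replace the code by the union of its $K$ rotations, on disjoint sets of packets, and let $P$ now denote the union of these sets. The new code has $Kb$ broadcast symbols, and its runs are admissible. Exactly $z$ runs start at each user, and exactly $\gamma z$ runs cover each user.

By (A2), a run that starts at one of $a+1,\dots,a+d$ does not cover $a$. Hence an interval of $j\le d+1$ users is met by exactly $(\gamma+j-1)z$ runs. Put $n=(\gamma+d)z$. By (A3), $n\ge|P|$.

\emph{Choice of vectors.} Files will be vectors in $\F^n$. Let $\pi:\F^n\to\F^P$ be the projection onto the first $|P|$ coordinates. To each run $J$, assign a vector $y_J\in\F^n$ such that $\pi(y_J)$ is the unit vector of its label. We choose the other coordinates so that the runs meeting any interval of $d+1$ users give a basis of $\F^n$.

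This is possible for one interval. By (A3), we can select one run with each label and set its other coordinates to zero. The remaining $n-|P|$ runs then get distinct unit vectors in those coordinates. So each of the $K$ determinants is a nonzero polynomial in the free coordinates. Their product has degree at most $Kn$, and it has a nonzero value when $|\F|>Kn$.

Let $T[a,a']$ be the span of the vectors of the runs meeting $[a,a']$. We claim that
\begin{equation}\label{eq:inter}
T[a,k]\cap T[a+1,a+d]\ \subseteq\ T[a+1,k]\qquad(a<k\le a+d).
\end{equation}
Both spaces on the left are spanned by subsets of the basis for $[a,a+d]$. Their intersection is thus spanned by the vectors of the runs that meet both intervals. If such a run covers $a+1$, it meets $[a+1,k]$. Otherwise it starts at one of $a+2,\dots,a+d$, and so does not cover $a$. As it meets $[a,k]$, it starts at one of $a+2,\dots,k$, and again it meets $[a+1,k]$. This proves \eqref{eq:inter}.

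\emph{Placement.} Cache $k$ stores every file modulo $T[k-d+1,k]$. This space has dimension $n-z$, so the cache holds $z$ symbols per file.

\emph{Delivery.} User $k$ knows every file modulo $\bigcap_{a=k-d+1}^{k}T[a,a+d-1]$. Applying \eqref{eq:inter} for $a=k-d+1,\dots,k-1$ in turn shows that this intersection lies in $T[k,k]$. By (A1), $\pi$ maps $T[k,k]$ bijectively onto the coordinate subspace indexed by $P_k$. So for every file $W$, the user knows the packets of $\pi(W)$ outside $P_k$.

The server runs the single-access code on the vectors $\pi(W)$, and user $k$ learns $\pi(W^k)$. Since $\pi$ is injective on $T[k,k]$, this and $W^k$ modulo $T[k,k]$ determine $W^k$. The memory is $Nz/n=N/(d+\gamma)$, and the rate is $Kb/n=(Kb/z)/(d+\gamma)$.
\end{proof}

\section{Proof of the sharper single-level bounds (Theorem~\ref{thm:sharp})}\label{app:sharp}

\subsection{Proof of part (a)}

\emph{Lower bound.} Take $\lambda=U\Gamma(g)/N$, where $\Gamma(g)=dg+\binom g2$. Since $\Gamma(g)\le gK$ and $N\ge KU$, we have $\lambda\le g\le d$. Hence $\sigma(\lambda)=g$, and Lemma~\ref{lem:conv} gives
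\[
R^*\Big(\frac N{d+g}\Big)\ \ge\ U\Big(g-\frac{\Gamma(g)}{d+g}\Big)\ =\ \frac{Ug(g+1)}{2(d+g)}.
\]

\emph{Upper bound.} If $g\ge d/20$, the pair \eqref{eq:p2} suffices. So let $g<d/20$. Put $q=\lfloor d/3\rfloor+1$, and divide the users into $m=\lceil K/q\rceil$ blocks as in Section~\ref{sec:scheme}. Then $m/K\le4/d$. Since $d+1>3(q-1)$, every interval of $d+1$ users contains a full block.

For each integer $j$ with $1\le j\le\min\{h,2g\}$, we build a single-access code. Note that $j<q$. The packets are the pairs $(a,r)$ with $a\in\Z_q^m$ and $1\le r\le q-j$. The $k$th user of block $i$ misses $(a,r)$ if and only if $a_i\in\{k,\dots,k+j-1\}$.

Fix $i$ and all coordinates of $a$ other than $a_i$. For each $r$, Lemma~\ref{lem:cyclic} gives a message of $\binom{j+1}2$ symbols that serves block $i$ on the corresponding $q$ packets. (Absent users request the zero vector.) Encode these $q-j$ messages with a $[q,q-j]$ MDS code, and call the $q$ outputs $C^i_a$, for $a_i\in\Z_q$. The server sends $\sum_iC^i_a$ for every $a$, so that $b=q^m\binom{j+1}2$.

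For $i'\ne i$, the term $C^{i'}_a$ depends only on packets whose $i$th coordinate is $a_i$. A user in block $i$ can therefore isolate $C^i_a$ for the $q-j$ values of $a_i$ that it does not miss. It decodes the MDS code, and then its file.

Take as runs the nonempty maximal intervals of users, within one block, who miss a given packet. They satisfy (A1), and have length at most $j\le h$. They satisfy (A3) because every full block contains a run with each label. Write $w=(q-j)q^{m-1}$. Each user is covered by $jw$ runs. The first user of a block is the start of $jw$ runs, and every other user is the start of $w$ runs. By Lemma~\ref{lem:lift}, the pair
\[
\frac{K}{K+m(j-1)}\cdot\Big(j,\ \frac{q}{q-j}\binom{j+1}{2}\Big)
\]
is feasible. The scalar in front is at least $\theta=(1+8g/d)^{-1}$, and $q/(q-j)$ is at most $\rho=(1-6g/d)^{-1}$.

Let $\phi$ be the piecewise linear function with $\phi(j)=\binom{j+1}2$ at integers $j\ge0$. Taking convex combinations of these pairs and $(0,0)$, we see that $(\theta x,\theta\rho\,\phi(x))$ is feasible for all real $x\in[0,\min\{h,2g\}]$. On $(j,j+1)$ we have $\phi(x)=(j+1)(x-j/2)$, so $x\phi'(x)\le2\phi(x)$. Thus $\phi(x)/x^2$ is nonincreasing.

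If $g/\theta\le h$, take $x=g/\theta\le2g$. This gives a feasible pair $(g,\beta)$ with $\beta\le\rho\,\phi(g)/\theta$. Otherwise $g\le h<g/\theta$, and the segment between the pairs \eqref{eq:ends} gives $\beta=g\phi(h)/h\le\phi(g)/\theta$. Finally, $\rho/\theta=1+14g/(d-6g)\le1+20g/d$.\qed

\subsection{Proof of part (b)}

The upper bound follows from \eqref{eq:p1} with $t=\lfloor KM/N\rfloor$.

\emph{Reduction to $d=U=1$.} Choose an integer $u$ with $d=o(u)$ and $u=o(N/M)$, and put $v=(u-d+1)U$. A group of $u$ consecutive caches contains all the caches of $v$ users. Regard disjoint such groups as single caches, their users as single users, and disjoint sets of $v$ files as single files. Fix the leftover files to suitable values. This gives a system with $d=U=1$, with $\lfloor K/u\rfloor$ caches, $\lfloor N/v\rfloor$ files, memory $uM/v$ and rate $R/v$. It satisfies the three limit conditions, and the bound for it implies the bound for the original system.

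So let $d=U=1$, and fix an achievable rate $R$. We use the conventions of Appendix~\ref{app:conv}, now symmetrizing over all permutations of the caches.

\emph{Notation.} Put $s=\lfloor N/M\rfloor$. Then $s\to\infty$ and $s=o(\min\{N,K\})$. Choose an integer $n$ with $s=o(n)$ and $n=o(\min\{N,K\})$. Put $\alpha=\lfloor(N-s)/n\rfloor$ and $N_0=n\alpha\sim N$.

Partition the library $\mathcal W$ into classes $G_1,\dots,G_n$ of $\alpha$ files each and a remainder $G_0$, which contains $s$ files $W_1,\dots,W_s$. We use only request vectors in which user $k$ requests $W_k$ for all $k\le s$. Define
\begin{align*}
C_{k,l}&=(Z_{[k]},G_0,\dots,G_l), & e_k&=H(\mathcal W\mid C_{k,0}), & A_k&=\alpha\sum_{l=0}^{n-1}H(\mathcal W\mid C_{k,l}),
\end{align*}
and, for $k\le s$,
\[
p_k=H(W_k\mid Z_{[k]},W_{[k-1]}),\qquad f_k=1+\max H(X\mid Z_{[k]},W_{[k]}),
\]
where the maximum is over those request vectors. We have $(N_0-kM)^+\le e_k\le N_0$ and $1\le f_k\le R+1$. We will use twice that $\delta\sum_{l\ge0}(e-l\delta)^+\ge e^2/2$ for $\delta>0$ and $e\ge0$.

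\emph{First inequality.} Let $1\le k\le s$. As in \eqref{eq:cR}, $f_{k-1}-f_k\ge p_k$. By symmetry, every file has entropy at most $p_k$ given $C_{k,0}$. So $H(\mathcal W\mid C_{k,l})\ge(e_k-l\alpha p_k)^+$, and $e_k\le n\alpha p_k$. It follows that
\begin{equation}\label{eq:first}
(f_{k-1}-f_k)A_k\ \ge\ p_kA_k\ \ge\ e_k^2/2.
\end{equation}

\emph{Second inequality.} For $\tau=1,\dots,n$, let $Y_\tau$ be a batch of $\alpha$ broadcasts in which user $s+l+1$ requests the files of $G_{l+\tau}$ one by one, for each $l=0,\dots,n-\tau$. Write $Z=Z_{s+l+1}$. Since $Z$ and $Y_\tau$ determine $G_{l+\tau}$,
\[
H(Z\mid Y_{[\tau-1]},C_{k,l+\tau-1})\ \ge\ H(G_{l+\tau}\mid Y_{[\tau]},C_{k,l+\tau-1})+H(Z\mid Y_{[\tau]},C_{k,l+\tau}).
\]
Summing over $\tau$ gives
\[
H(Z_{s+l+1}\mid C_{k,l})\ \ge\ \sum_{\tau=1}^{n-l}H(G_{l+\tau}\mid Y_{[\tau]},C_{k,l+\tau-1}).
\]
By symmetry, the left side equals $H(\mathcal W\mid C_{k,l})-H(\mathcal W\mid C_{k+1,l})$. Now sum over $l$, and apply the chain rule for each fixed $\tau$:
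\[
\frac{A_k-A_{k+1}}{\alpha}\ \ge\ \sum_{\tau=1}^nH(\mathcal W\mid Y_{[\tau]},C_{k,\tau-1})\ \ge\ \sum_{\tau\ge1}(e_k-\tau\alpha f_k)^+.
\]
The last step holds because, given $C_{k,0}$, a batch has entropy at most $\alpha(f_k-1)$ and a class has entropy at most $\alpha$. The terms with $\tau>n$ vanish. Hence
\begin{equation}\label{eq:second}
f_k(A_k-A_{k+1})\ \ge\ e_k^2/2-\alpha f_ke_k.
\end{equation}

\emph{Combining the two.} Adding \eqref{eq:first} and \eqref{eq:second} gives
\[
f_{k-1}A_k-f_kA_{k+1}\ \ge\ e_k^2-(R+1)N_0^2/n.
\]
Sum over $k=1,\dots,s$. The left side telescopes, and $A_1\le\alpha^2n(n+1)/2$. Therefore
\[
(R+1)N_0^2\Big(\frac12+\frac1{2n}+\frac sn\Big)\ \ge\ \sum_{k=1}^s\big((N_0-kM)^+\big)^2\ =\ \Big(\frac13-o(1)\Big)N_0^2\,\frac NM.
\]
Since $s=o(n)$ and $N/M\to\infty$, we conclude that $R\ge(2/3-o(1))N/M$.\qed

\end{document}
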